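\documentclass{appolb}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\als{\alpha_{\rm s}}
\def\ah{\hat\alpha}
\def\ep{\epsilon}
\def\mus{\mu_{\rm us}}

\begin{document}
\pagestyle{plain}
\title{HEAVY QUARKONIUM ANNIHILATION BEYOND THE $S$ WAVE\\
--THREE LOOPS AND NNLL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain in closed form the three-loop renormalization of the color-singlet
NRQCD currents for every orbital angular momentum $L\ge1$. We also derive the
complete next-to-next-to-leading logarithmic (NNLL) expression for the
electromagnetic annihilation amplitudes of weakly coupled $^3P_0$, $^1L_L$,
$^3L_L$ and $^3L_{L+1}$ quarkonia.
\end{abstract}

\section{Interest of Annihilation beyond the $S$ Wave}

The annihilation of a heavy quarkonium involves all the scales of a
nonrelativistic bound state. The pair disappears at the hard scale $m$, is bound
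at the soft scale $mv$, and radiates gluons at the ultrasoft scale $mv^2$. If
$mv^2\gg\Lambda_{\rm QCD}$, as we assume throughout, then $v\sim\als$ and the
amplitude is calculable. Its expansion contains large logarithms of $v$, whose
resummation was among the needs identified in the review \cite{BV}. Relative to
the leading amplitude, the NLL terms are $\als(\als\ln\als)^j$ and the NNLL terms
are $\als^2(\als\ln\als)^j$.

Most of the effort since then has gone into $S$ waves. There the NNLL result is
still incomplete, because part of the running of the contact potential is unknown
\cite{AMP}. States with $L\ge1$ do not feel that potential. What they lack is the
three-loop anomalous dimension of the current, with its dependence on the
couplings at the three scales. We calculate it here for all $L\ge1$ at once. The
main results are the renormalization constant (\ref{Z}), the NNLL anomalous
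dimension (\ref{Gamma}) and the resummed amplitude (\ref{amp}).

\section{Theory Framework: Effective Field Theories}

We take equal pole masses, set $m=1$ where convenient, keep $n_l$ massless
flavors and work in $d=3-2\ep$ space dimensions. With $\alpha=\als(\mu)$ in the
$\overline{\rm MS}$ scheme, we write
\begin{gather*}
\ah=\frac{\alpha}{4\pi},\quad a=C_F\alpha,\quad \delta=\frac{C_A\alpha}{2},\quad
a_o=a-\delta,\quad \kappa=\frac{C_F\alpha}{3\pi},\\
n=2L+1,\quad n_d=n-2\ep,\quad \rho=\mu re^{\gamma_E},\quad
L_\mu=\ln\frac{\mu^2}{m^2}.
\end{gather*}
Moreover, $\beta_0=\frac{11}{3}C_A-\frac43T_Fn_l$,
$a_1=\frac{31}{9}C_A-\frac{20}{9}T_Fn_l$ and $H_l=\sum_{j=1}^l1/j$.

\subsection{Currents in NRQCD}

In NRQCD \cite{BBL}, a $^{2S+1}L_J$ state is annihilated by a color-singlet
bilinear $\cal J$. It contains a harmonic polynomial of degree $L$ in the
relative momentum and an antisymmetric product of $k$ Pauli matrices \cite{HR}. We
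seek the minimal factor $Z$ in ${\cal J}_{\rm bare}=Z{\cal J}(\mu)$.

Spin enters through $\theta_{SS}={\bf S}_1\cdot{\bf S}_2$, which is needed only at
$d=3$, and through the $d$-dimensional diagonal elements
\[
\theta_{LS}=\tfrac12\langle L^{ij}S^{ij}\rangle,\qquad
\theta_T=\langle S_1^{ij}S_2^{il}(\delta^{jl}-d\,\hat r^j\hat r^l)\rangle .
\]
The first is half a difference of $SO(d)$ Casimirs. For the second, take
$\hat{\bf r}$ along the first axis. Then $S_1^{i1}S_2^{i1}$ equals $(d-2k+1)/4$ on
products that contain $\sigma^1$, and $(2k-d+1)/4$ on the others. Therefore
$\theta_T=-\frac12(d-2k)(d\,\Pi-k)$, where $\Pi$ is the average weight of the
products that contain $\sigma^1$. The values are
\[
\begin{array}{c|cccc}
 & ^1L_L & ^3L_{L+1} & ^3L_L & ^3L_{L-1}\\ \hline
k & 0&1&2&1\\
\theta_{LS} & 0 & L & 2-d & 2-d-L\\
\Pi & 0 & \frac{L+1}{2L+d} & 1 & \frac{L+d-3}{2L+d-4}
\end{array}
\]
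For $^3P_0$ and $^3P_1$ these are the scalar and axial currents of \cite{Egner}.
Other continuations to $d$ dimensions change only the $O(\ep)$ parts of
$\theta_{LS}$ and $\theta_T$. The $^3L_{L-1}$ currents with $L\ge2$ also mix with
those of the wave $L-2$. For them we obtain only the diagonal entry of $Z$.

\subsection{pNRQCD at Short Distances}

In weakly coupled pNRQCD \cite{pNRQCD}, the singlet wave function obeys
\be
(H+\delta V+\Sigma)\psi=0,\qquad H={\bf p}^2+V-E .
\label{schr}
\ee
Here $V\simeq-a/r$ is the static potential and $\delta V$ contains the
relativistic corrections. The octet Hamiltonian is $h_o={\bf p}^2+V+\Delta$, with
$\Delta\simeq\delta/r$. The bare one-loop ultrasoft self-energy is \cite{Pineda11}
\be
\Sigma=\frac{\kappa}{\ep}\Big(\frac{\mu e^{5/6}}{2}\Big)^{2\ep}
r^i(h_o-E)^{3-2\ep}r^i\,[1+O(\ep^2)] .
\label{sigma}
\ee

At small $r$, the radial part of $\psi$ is a sum of terms $r^{L+j}\rho^y$, with
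$j$ an integer and $y$ a multiple of $\ep$. We call $j$ the {\it degree}. Such
series have been used for the Coulomb problem in \cite{CMY,Adkins}. A power with
$y\neq0$ vanishes at the origin in dimensional regularization. Hence the bare
matrix element of $\cal J$ is proportional to the coefficient of the term with
$j=y=0$. The renormalized wave function at $r\ne0$, on the other hand, is finite.
It follows that, through order $\alpha^3$, $1-Z$ is the pole part of the remaining
terms of degree zero.

Only a few such terms exist. An insertion of $V$ raises the degree by one and costs
a power of $\alpha$. An insertion of $E$ raises it by two. A term of
$\delta V+\Sigma$ that lowers it by $j$ carries at least $\alpha^{2-j}$.
Interactions of higher order in $v$, and double insertions of $\delta V+\Sigma$,
therefore reach degree zero only at order $\alpha^4$. We may work to first order in
$\delta V+\Sigma$ and, until Sec.~6.2, at $E=0$.

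Let $V=-a\rho^z/r$. From ${\bf p}^2r^{L+s}=-s(s+n_d)r^{L+s-2}$, the unperturbed
solution is
\[
\psi_C=r^L\Big[1-\frac{a\,r\rho^z}{(1+z)(n_d+1+z)}+\dots\Big].
\]
Suppose that a perturbation gives
$U\psi_C=u_{-1}r^{L-3}\rho^x+u_0r^{L-2}\rho^y+\dots$, with $y=x+z$. The first
source produces the term $-u_{-1}r^{L-1}\rho^x/[(1-x)(n_d-1+x)]$ in $\psi$, which
$V$ feeds into the second source. The correction of degree zero is thus
\be
\frac{w}{y}\,r^L\rho^y,\qquad
w=\frac{1}{n_d+y}\Big[u_0+\frac{a\,u_{-1}}{(1-x)(n_d-1+x)}\Big].
\label{weight}
\ee
We call $w$ the {\it weight} of $U$. It gives both the pole, $w/y$, and the
derivative with respect to $\ln r$, $w\rho^y$.

\subsection{What Is Known}

The two-loop anomalous dimension and the NLL running were obtained for all partial
waves by Hoang and Ruiz-Femen\'\i a \cite{HR}. The $P$-wave functions at the origin
were treated at two loops in \cite{Chung}. At three loops, the $S$-wave anomalous
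dimension has been derived in the effective theory \cite{KPSS,BKP}. The $^3P_0$ and
$^3P_1$ poles were reconstructed by Egner {\it et al.} \cite{Egner} from a
numerical calculation in full QCD. We know of no three-loop result for $^3P_2$,
$^1P_1$ or any $L\ge2$.

The resummation with correlated soft and ultrasoft scales is due to
\cite{LMR,Pineda01}. For $S$ waves, the non-mixing part of the NNLL running
\cite{Hoang} and the NNLL ratio of the spin-triplet and spin-singlet rates
\cite{PPSS} are known. For $L\ge1$, the resummed potentials were given in
\cite{Pineda11,PPS} and applied there to the spectrum. They are our main input. To
our knowledge, no individual annihilation rate has been available at full NNLL
accuracy.

\section{Potentials}

Contact terms do not act for $L\ge1$. In the on-shell basis,
\[
\delta V=-\tfrac14{\bf p}^4+\tfrac12\{{\bf p}^2,V_p\}+V_{1/m}+U_3 ,
\]
where $U_3$ collects the $1/r^3$ potentials. We substitute ${\bf p}^2=H+E-V$ and
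remove the anticommutators with $H$ by
\be
\psi=\big[1+\tfrac14(E-V)-\tfrac12V_p\big]\hat\psi .
\label{redef}
\ee
This replaces $\delta V$ by
\be
U=U_2+U_3+E\big(\tfrac12V+V_p\big)-\tfrac14E^2,\qquad
U_2=V_{1/m}-\tfrac14V^2-V_pV .
\label{U}
\ee
At $E=0$, the redefinition does not affect the term with $j=y=0$.

The ultrasoft counterterm of the potential is $-\kappa B/\ep$. It follows from the
$d$-dimensional identity \cite{Pineda11}
\begin{gather}
r^i(h_o-E)^3r^i=B+HX+X^\dagger H,\label{ident}\\
B=r^2\Delta^3+2\nabla^2(V+\Delta)+2\{{\bf p}^2,\Delta\}+4r\Delta V'\nonumber\\
+(3d-5)\Delta^2+4\Delta(r\Delta)'+[(r\Delta)']^2 .\label{B}
\end{gather}
We determine $X$ in Sec.~4.1. With the tree-level Coulomb potentials, $B$
contributes $b\rho^{4\ep}/r^2$ to $U_2$, where
\[
b=b_0+\ep b_1,\qquad b_0=8a\delta+4\delta^2,\qquad b_1=2\delta^2-8a\delta .
\]

We take the renormalized $V_{1/m}$ and $V_p$ of \cite{KPSSpot} in the form given in
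Eqs.~(49)--(52) of \cite{Pineda11}, the $1/r^3$ potentials from Eqs.~(2.19)--(2.30)
of \cite{PPS}, and the lowest-order potentials in $d$ dimensions from \cite{BKS}.
We then restore the ultrasoft counterterm and those of $\alpha$ and of the
chromomagnetic coefficient $c_F$. The bare potentials are
\begin{align}
V&=-\frac ar\Big\{\rho^{2\ep}+\ah\Big[\frac{\beta_0}{\ep}(\rho^{4\ep}-\rho^{2\ep})
+a_1\rho^{4\ep}\Big]\Big\},\\
U_2&=\frac{a\alpha}{r^2}\Big\{Q\rho^{4\ep}+\ah\Big[\frac{2\beta_0Q}{\ep}
(\rho^{6\ep}-\rho^{4\ep})+Q^{(2)}\rho^{6\ep}\Big]\Big\}
-\frac{\kappa b}{\ep}\frac{\rho^{6\ep}}{r^2},\label{U2}\\
U_3&=\frac a{r^3}\Big\{\tau\rho^{2\ep}+\ah\Big[\frac{\Omega}{\ep}
(\rho^{4\ep}-\rho^{2\ep})+\sigma\rho^{4\ep}\Big]\Big\},
\end{align}
with
\begin{align*}
Q&=-C_F-\tfrac12C_A+\tfrac{\ep}{2}(C_A-C_F),\\
Q^{(2)}&=-\tfrac{89}{18}C_A^2-\tfrac{121}{18}C_AC_F
+\big(\tfrac{49}{18}C_A+\tfrac{46}{9}C_F\big)T_Fn_l,\\
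\tau&=(1-2\ep)\big[(2c_F-\tfrac12)\theta_{LS}+c_F^2\theta_T\big],\qquad
\Omega=\beta_0\tau-C_Ac_F\,\partial\tau/\partial c_F,\\
\sigma&=(2c_F-\tfrac12)(a_1-2\beta_0)\theta_{LS}
+c_F^2\big(a_1-\tfrac83\beta_0+\tfrac{10}3C_A\big)\theta_T\\
&\quad+\tfrac13c_F^2(4\beta_0-14C_A)\theta_{SS}
+\tfrac12\beta_0-\tfrac{14}3C_F+\tfrac56(7+c_F^2)C_A-\tfrac23T_Fn_l\bar c .
\end{align*}
Here $\bar c=c_D+c_1^{hl}$ is the gauge-invariant Darwin coefficient. We expand
$Q=Q_0+\ep Q_1$, and likewise $\tau$ and $\Omega$.

By (\ref{weight}), the weight of $u\rho^y/r^2$ is $u/(n_d+y)$. That of
$u\rho^x/r^3$ is
\[
\frac{au}{n_d+y}\Big[\frac1{(1-x)(n_d-1+x)}-\frac1{(1+z)(n_d+1+z)}\Big]
=c_L\,au\,(1+\ep f+\dots),
\]
where $c_L=2/[n(n^2-1)]$. For $(x,z)=(2\ep,2\ep)$, $(4\ep,2\ep)$ and $(2\ep,4\ep)$
one finds, respectively,
\[
f=2n-\frac2n,\qquad 3n-\frac4n-\frac2{n-1},\qquad 3n-\frac4n-\frac2{n+1}.
\]
Leaving aside the last term of (\ref{U2}), the terms of degree zero add up to
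\be
\Big[\gamma_2+4\ep\phi+\frac{\dot\gamma_2}{2\ep}+2\dot\phi\Big]
\frac{\rho^{4\ep}}{4\ep}
+\Big[-\frac{\dot\gamma_2}{2\ep}+\gamma_S-3\dot\phi\Big]\frac{\rho^{6\ep}}{6\ep}.
\label{soft}
\ee
The dot denotes one-loop running: $\dot\alpha=-2\beta_0\ah\alpha$ and
$\dot c_F=2C_A\ah c_F$. The coefficients are
\begin{align}
\gamma_2&=\frac{a\alpha Q_0}{n}+c_La^2\tau_0,\\
\phi&=\frac{a\alpha}{4n}\Big(Q_1-\frac{2Q_0}{n}\Big)
+\frac{c_La^2}{4}\Big[\tau_1+\Big(2n-\frac2n\Big)\tau_0\Big],\\
\gamma_S&=\frac{a\alpha\ah}{n}\Big[Q^{(2)}-\beta_0\Big(Q_1+\frac{2Q_0}{n}\Big)\Big]
+c_La^2\ah\Big[\sigma+a_1\tau_0-\frac{\Omega_1+\beta_0\tau_1}{2}\nonumber\\
&\qquad-\Omega_0\Big(\frac2{n-1}+\frac1n\Big)
-\beta_0\tau_0\Big(\frac2{n+1}+\frac1n\Big)\Big].
\label{gS}
\end{align}
The first of these is the known two-loop anomalous dimension \cite{HR}.

\section{Ultrasoft Gluons}

\subsection{Renormalization of the Singlet Field}

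The operator $X$ in (\ref{ident}) drops out of the spectrum but not of the current.
We need it at $d=3$. With ${\bf M}=-2\nabla+\delta\,\hat{\bf r}$ one has
$(H+\Delta){\bf r}={\bf r}H+{\bf M}$, and
\[
{\bf M}^\dagger\!\cdot{\bf M}=4{\bf p}^2+\frac{4\delta}{r}+\delta^2,\qquad
[H,{\bf M}]=2(a+\delta)\frac{\hat{\bf r}}{r^2}-\frac{2\delta}{r}\nabla_\perp ,
\]
where $\nabla_\perp$ is the tangential gradient. Let $D=\partial_r+1/r$, so that
$[H,D]=2{\bf L}^2/r^3-a/r^2$. Away from the origin these relations give
\[
M^{i\dagger}(H+\Delta)M^i=B+\tfrac12\{H,{\bf M}^\dagger\!\cdot{\bf M}\}
+2\delta[H,D].
\]
Hence, on solutions of $H\psi=0$,
\[
X=r^i(H+\Delta)M^i+\tfrac12{\bf M}^\dagger\!\cdot{\bf M}+2\delta D
=2E+\frac{4a+6\delta}{r}+\frac32\delta^2 .
\]
The counterterm $-4\kappa\Delta/\ep$ of $V_p$ enters (\ref{redef}) and adds
$2\delta/r$ to $X$. The finite wave function is therefore
$(1+\kappa\hat X/\ep)\hat\psi$, with
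\be
\hat X=2E+\frac{4a+8\delta}{r}+\frac32\delta^2 .
\label{X}
\ee
At $E=0$, the part of $\hat X\psi_C$ of degree zero is $X_0r^L$, where
\[
X_0=\frac32\delta^2-\frac{4a(a+2\delta)}{n+1}.
\]

\subsection{The Nonlocal Part}

We now calculate, at $d=3$, the weight of $r^ih_o^{3-y/2}r^i$ to first order in $y$.
The octet has angular momentum $l=L\pm1$, with probabilities $(n\pm1)/(2n)$. In each
channel set $e_s=r^{l+s}$, so that
\[
h_oe_s=-s(s+2l+1)e_{s-2}-a_oe_{s-1}.
\]
We apply one power of $h_o$ for $l=L+1$, and two for $l=L-1$, before the fractional
power. This removes the term of order $\alpha^0$ from $r\psi_C$. In both channels it
leaves $f_\pm e_{-1}+O(\alpha^2)\,e_0+\dots$, with
\[
f_+=\delta+\frac{2a}{n+1},\qquad f_-=2a-(3n-1)\delta .
\]
The function $e_0$ is harmonic and is annihilated by the remaining powers of the
free Hamiltonian. Thus only $h_o^{-y/2}e_{-1}$ is needed, and only to first order
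in $a_o$.

At zeroth order, a Fourier transform gives
\[
({\bf p}^2)^{-y/2}e_{-1}=\frac{\Gamma(l+1)\,\Gamma(\frac{1-y}2)}
{2^y\sqrt\pi\,\Gamma(l+1+\frac y2)}\,e_{y-1}.
\]
At first order we use the analytic continuation of
\[
h_o^{-y/2}=\frac{\sin(\pi y/2)}{\pi}\int_0^\infty\frac{dq^2\,q^{-y}}{h_o+q^2}.
\]
The resolvent contains $a_oG_qr^{-1}G_q$, with $G_q=({\bf p}^2+q^2)^{-1}$. For
$y\to0$ only the logarithmic region $qr\ll1$ survives the prefactor. We therefore
need the coefficient of $r^l$ at the origin, which scales as $q^{-2}$.

For $q=1$, the radial equation is solved by
\[
G_1e_{-1}=r^l\int_0^1dt\,(1-t^2)^le^{-tr}.
\]
For any radial function $g$, the coefficient of $r^l$ in $G_1g$ is
\[
\frac1{(2l+1)!}\int_0^\infty dr\,r^{l+2}g(r)\int_1^\infty du\,(u^2-1)^le^{-ur}.
\]
Combining the two and substituting $s=(1+ut)/(u+t)$, we obtain
\[
\int_0^1\!dt\int_1^\infty\!du\,\frac{(1-t^2)^l(u^2-1)^l}{(u+t)^{2l+2}}
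=\int_0^1ds\,(1-s^2)^l\,{\rm artanh}\,s\equiv\frac{I_l}{2}.
\]
An integration by parts shows that
\be
I_0=2\ln2,\qquad (2l+1)I_l=2l\,I_{l-1}-\frac1l .
\label{I}
\ee
The integral over $q$ up to $1/r$, with its prefactor, gives $-r^y$. Hence
$h_o^{-y/2}f_\pm e_{-1}=e^{\gamma_Ey}(g_1e_{y-1}+g_2e_y)$, where
\[
g_1=f_\pm\big[1-\tfrac y2H_l+O(y^2)\big],\qquad
g_2=-\tfrac12a_of_\pm I_l+O(y).
\]

It remains to apply $rh_o^2$ for $l=L+1$, or $rh_o$ for $l=L-1$, and to use
(\ref{weight}) with $z=0$. The weights of the two channels are
\begin{align*}
w_+&=\frac{g_1}{y+n}\Big\{a[2+y(y+n)]
-\delta[(y-1)(y+n+1)+(y-2)(y+n)]\Big\}\\
&\quad+y(y-2)(y+n+2)\,g_2,\\
w_-&=\frac{g_1}{y+n}\Big(\delta-\frac{2a}{y+n-1}\Big)-\frac{y(y+n-2)}{y+n}\,g_2 .
\end{align*}
Both multiply $(re^{\gamma_E})^y$. Since $g_2$ always comes with a factor $y$, its
value at $y=0$ is enough. Using (\ref{I}), the sum is
\be
\frac{n+1}{2n}w_++\frac{n-1}{2n}w_-=\frac{b_0}{n}+yW_1+O(y^2),
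\label{W}
\ee
\begin{align*}
W_1&=\frac{a_o}{4}[6a+(11-n)\delta]I_L-\frac{a_o^2}{n-1}
+\frac{4a^2-12a\delta+\delta^2}{2n}\\
&\quad+\frac{a\delta}{2}-\delta^2-\frac{b_0}{n}\Big(\frac{H_L}{2}+\frac1n\Big).
\end{align*}
The leading term equals the weight of $B$ for every $L$, as (\ref{ident}) requires.
The results below depend on the combination
\be
{\cal W}=W_1+X_0+\frac{b_0}{n}\Big(\frac5{12}-\frac{\ln2}{2}\Big).
\label{calW}
\ee
For $P$ waves,
\[
{\cal W}=\big(2\ln2-\tfrac43\big)a^2-\big(\tfrac{34}9+\tfrac23\ln2\big)a\delta
+\big(\tfrac5{18}-\tfrac{10}3\ln2\big)\delta^2 .
\]

\section{Currents at Three Loops}

In $d$ dimensions, the operator $r^ih_o^{3-\eta/2}r^i$ produces the exponent
$y=4\ep+\eta$. The only singularity of the fractional power near $\ep=\eta=0$ is a
simple pole $1/y$ in the coefficient of $e_y$, and the next factor of $h_o$ cancels
it. The weight therefore has a Taylor expansion $b_0/n+\ep W_\ep+\eta W_1+\dots$. At
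$\eta=0$, the identity (\ref{ident}) implies
\[
\frac{b_0/n+\ep W_\ep}{4\ep}+X_0=\frac{b}{4\ep(n+2\ep)}+O(\ep),
\]
so that $W_\ep=b_1/n-2b_0/n^2-4X_0$.

The self-energy (\ref{sigma}) has $\eta=4\ep$. Together with the field
renormalization $\kappa X_0/\ep$, it contributes at degree zero
\be
\frac{\kappa}{\ep}\,\rho^{8\ep}\Big[\frac{b_0}{8n\ep}+\frac{\cal W}{2}
+\frac1{8n}\Big(b_1-\frac{2b_0}{n}-b_0L_\mu\Big)\Big].
\label{uspole}
\ee
The last term of (\ref{U2}) contributes $-\kappa b\rho^{6\ep}/[6\ep^2(n+4\ep)]$. In
the sum of this term, (\ref{uspole}) and (\ref{soft}), all poles proportional to
$\ln\rho$ cancel. What remains is our first result:
\begin{align}
Z&=1-\frac{\gamma_2}{4\ep}
+\frac1{24\ep^2}\Big(\frac{\kappa b_0}{n}-\dot\gamma_2\Big)\nonumber\\
&\quad-\frac1{6\ep}\Big\{\gamma_S+\kappa\Big[3{\cal W}-\frac{b_1}{4n}
+\frac{5b_0}{2n^2}-\frac{3b_0}{4n}L_\mu\Big]\Big\}+O(\alpha^4).
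\label{Z}
\end{align}
In the term $\gamma_2/(4\ep)$ one inserts $c_F=1+\ah(2C_F+2C_A+C_AL_\mu)$. Elsewhere
$c_F=\bar c=1$.

We write the three-loop simple pole at $\mu=m$ as
\[
\frac{C_F\alpha^3}{\pi\ep}\big[x_{FF}C_F^2+x_{FA}C_FC_A+x_{AA}C_A^2
+T_Fn_l(x_{Fl}C_F+x_{Al}C_A)+x_2\ln2\big].
\]
Equation (\ref{Z}) gives
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
 & x_{FF}&x_{FA}&x_{AA}&x_{Fl}&x_{Al}\\ \hline
^3P_0&\frac{65}{216}&\frac{461}{1296}&\frac{17}{324}&-\frac{29}{324}&-\frac{53}{1296}\\
^3P_1&\frac{215}{864}&\frac{1433}{5184}&\frac{17}{324}&-\frac{83}{1296}&-\frac{53}{1296}\\ \hline
^3P_2&\frac{949}{4320}&\frac{29387}{129600}&\frac{17}{324}&-\frac{1199}{32400}&-\frac{53}{1296}\\
^1P_1&\frac{103}{432}&\frac{23}{96}&\frac{17}{324}&-\frac{4}{81}&-\frac{53}{1296}\\
^1D_2&\frac{391}{2160}&\frac{4067}{21600}&\frac{143}{5400}&-\frac{22}{675}&-\frac{281}{10800}
\end{array}
\]
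For all $P$ waves, $x_2=-\frac13C_F^2+\frac1{18}C_FC_A+\frac5{36}C_A^2$. For $D$
waves, $x_2=-\frac4{15}C_F^2+\frac1{15}C_FC_A+\frac1{12}C_A^2$.

The first two rows agree with the full QCD calculation \cite{Egner} in every color
structure. So do the terms in $\ln2$, the double poles and the terms in
$L_\mu$.\footnote{For the $C_F^2\ln2$ term of the axial current we compare with the
$L_\mu$ dependence of the matching coefficient given in \cite{Egner}.} Nothing in
our derivation was taken from that calculation. The last three rows are new. They
predict, for instance, the three-loop infrared poles of the hard amplitudes for
$\chi_{Q2}\to\gamma\gamma$ and $\eta_{Q2}\to\gamma\gamma$.

The dependence on $L$ can be tested with the $S$ wave, where contact terms do not
affect the structures $C_A^2$ and $C_AT_Fn_l$. For $n=1$ and $a=0$, the channel $w_+$
alone gives ${\cal W}=-(\frac{11}6+6\ln2)\delta^2$. Equation (\ref{Z}) without $U_3$
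then yields $(\frac2{27}+\frac14\ln2)C_A^2-\frac{37}{432}C_AT_Fn_l$, which is the
known result \cite{KPSS,BKP,Egner}.

\section{Quarkonium Decays at NNLL}

\subsection{Running of the Current}

The logarithm $L_\mu$ in (\ref{Z}) shows that a single scale is not enough for the
resummation. Following \cite{LMR,Pineda01}, we assign to each distance the two scales
\[
\nu=e^{-\gamma_E}/r,\qquad \mus=\nu^2/m .
\]
From now on $\alpha$, $c_F$ and $\bar c$ are evaluated at $\nu$, and
$\kappa_{\rm us}=C_F\als(\mus)/(3\pi)$. As collected in \cite{PPS},
\begin{gather*}
\frac{d\ln c_F}{d\ln\nu}=2C_A\ah+\Big(\frac{68}9C_A^2-\frac{52}9C_AT_Fn_l\Big)\ah^2,\\
\bar c=\xi^{-2C_A}+\Big(\frac{20}{13}+\frac{32C_F}{13C_A}\Big)
\big(1-\xi^{-13C_A/6}\big),
\end{gather*}
where $\xi=[\als(\nu)/\als(m)]^{1/\beta_0}$ and $c_F(m)=1+2\ah(C_F+C_A)$.

Lowering the ultrasoft subtraction point from $\nu$ to $\mus$ adds $FB$ to the
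potential, with \cite{Pineda11}
\be
F=\int_{\mus}^{\nu}\frac{d\mu}{\mu}\,\frac{2C_F\als(\mu)}{3\pi}\,V_A^2
\Big\{1+\frac{\als(\mu)}{18\pi}\big[(47+6\pi^2)C_A-10T_Fn_l\big]\Big\}.
\label{F}
\ee
Here $V_A$ is the singlet--octet dipole coupling, equal to $1+O(\alpha^2)$ at
$\mu=\nu$. It is set to one in \cite{Pineda11,PPS}. However, the field $g{\bf E}$ at
the end of an adjoint Wilson line is now known to obey
$d\ln(g{\bf E})/d\ln\mu=C_A^2\als^2/12+O(\als^3)$ \cite{BCK}. The product
$V_A\,g{\bf E}$ in the Lagrangian does not depend on $\mu$, so we use
\be
V_A^2=1+\frac{\pi C_A^2}{3\beta_0}\,[\als(\mu)-\als(\nu)] .
\ee
The residual dependence of $V_A$ on $\ln\rho$ is of order $\alpha^2$ and can be
neglected.

Let $A(r)$ be the coefficient of $r^L$ in the part of $\hat\psi$ of degree zero,
with the field renormalized at $\mus(r)$. No large logarithm occurs in
$d\ln A/d\ln r$ outside the running couplings. We count $F$, $c_F$ and $\bar c$ as
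quantities of order one. Since the range of $\ln r$ counts as $1/\alpha$, NNLL
accuracy requires this derivative through order $\alpha^3$. It has four sources.

{\it (i) The potentials at the soft scale.} The derivative of (\ref{soft}) at
$\rho=1$ is $\gamma_2+\gamma_S-\dot\phi$. After subtraction, the last term of
(\ref{U2}) becomes $-2\kappa b_0\ln\rho/r^2$, and it adds $2\kappa b_0/n^2$.

{\it (ii) The term $FB$.} Here the one-loop Coulomb potentials must be kept. They
amount to a factor $(1+\ah a_1)\rho^z$ in $V$ and $\Delta$, with $z=2\beta_0\ah$.
Equation (\ref{B}) then gives
\[
\delta U_2=F\big[b_0(1+2\ah a_1)-4za_o\delta\big]\frac{\rho^{2z}}{r^2},\qquad
\delta U_3=\frac{2Fza_o}{r^3}.
\]
Their total weight is
\be
\gamma_F=\frac Fn\Big\{b_0(1+2\ah a_1)
-4\beta_0\ah\Big[\frac{b_0}{n}+2a_o\delta-\frac{2aa_o}{n^2-1}\Big]\Big\}.
\ee

{\it (iii) The subtracted self-energy.} This is
\[
4\kappa_{\rm us}\,\partial_y\big[(\mus e^{5/6}/2)^{y/2}\,r^ih_o^{3-y/2}r^i\big]_{y=0}.
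\]
By (\ref{W}) and (\ref{calW}), it contributes $4\kappa_{\rm us}({\cal W}-X_0)$. Its
two-loop correction enters only at order $\alpha^4$.

{\it (iv) The change of $\mus$ with $r$.} By (\ref{X}), the renormalized field obeys
$d\hat\psi/d\ln\mus=-2\kappa_{\rm us}\hat X\hat\psi$. Since $\mus\propto r^{-2}$, this
contributes $4\kappa_{\rm us}X_0$.

Finally, we define $\bar A(\nu)=A(r)/(1+\phi)$. At $\nu=m$ the two scales coincide
and $F=0$. The finite two-loop part of (\ref{soft}) at $\rho=1$ is $\phi$. Hence
$\bar A(m)$ is the $\overline{\rm MS}$ matrix element at $\mu=m$, up to terms of
order $\alpha^3$ without large logarithms. Dividing by $1+\phi$ also cancels the term
$-\dot\phi$ in (i). We arrive at our second result:
\be
\frac{d\ln\bar A}{d\ln\nu}=-\Gamma(\nu),\qquad
\Gamma=\gamma_2+\gamma_F+\gamma_S+\frac{2\kappa b_0}{n^2}
+4\kappa_{\rm us}{\cal W}.
\label{Gamma}
\ee
The couplings in $\gamma_2$ and in $Fb_0/n$ are needed with two-loop running. In all
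other terms one-loop running suffices.

\subsection{The Amplitude}

We stop the evolution at $\nu\sim m\als$ and consider the level with principal
quantum number $N$, for which $E=-ma^2/(4N^2)$. At this scale the subtracted
self-energy is of relative order $\alpha^3$ and has no large logarithm. It is thus
enough to treat (\ref{U}) to first order, with leading-logarithmic coefficients.

Let $R_0r^L$ be the leading term of the normalized radial wave function in the static
potential. That potential is taken at two loops and includes the term $F\delta^3/r$.
The constant $R_0$ is finite and independent of spin. It receives three corrections.

First, $2L(L+1)/r^3=a/r^2+[H,D]$. The commutator is removed by the unitary
transformation $1-a\tau_0D/[2L(L+1)]$. At degree zero, this transformation gives the
factor $1+a^2\tau_0(L+2)/[4L(L+1)^2]$.

Second, the remaining $1/r^2$ potential shifts $L$ and $N$ by
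$\gamma_*=\gamma_2+Fb_0/n$ in the Coulomb expression
\[
r^L\Big(\frac aN\Big)^{L+3/2}\frac1{\Gamma(2L+2)}
\Big[\frac{\Gamma(N+L+1)}{2N\,\Gamma(N-L)}\Big]^{1/2}.
\]

Third, there are the terms that depend on $E$. Write $V_p=\lambda V$, where
$\lambda=1-2FC_A/C_F$ by (\ref{B}). The term linear in $E$ in (\ref{U}) multiplies
$a$ by $1+E(\frac12+\lambda)$. The energy dependence of (\ref{U}) also changes the
square root of the residue of the Green function by $1+E(\frac14+\lambda)$, and
(\ref{redef}) supplies $1+E/4$.

Including the factor $1/(1+\phi)$, the relative correction to $R_0$ is
\begin{align}
\delta_N&=\gamma_*\Big[\ln\frac{ma}{N\nu}-\frac{L+2}{N}+H_{N+L}-2H_{2L+1}\Big]
-\phi\nonumber\\
&\quad+\frac{a^2\tau_0(L+2)}{4L(L+1)^2}
+\frac Em\Big(L+\frac52\Big)\Big(\frac12+\lambda\Big).
\end{align}

The term $2E$ in (\ref{X}) was left out of $\Gamma$. Integrating it from $\mus$ to
$m$ gives the last term of the next formula. With its lowest order normalized to
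$R_0$, the electromagnetic annihilation amplitude at NNLL is
\begin{align}
{\cal A}&=C(m)\,\exp\Big[-\int_\nu^m\frac{d\nu'}{\nu'}\,\Gamma(\nu')\Big]R_0
\nonumber\\
&\quad\times\Big\{1+\delta_N+\frac Em\Big[C_{p^2}
-\frac{8C_F}{3\beta_0}\ln\frac{\als(\nu^2/m)}{\als(m)}\Big]\Big\}.
\label{amp}
\end{align}
It holds for $^3P_0$ and for $^1L_L$, $^3L_L$ and $^3L_{L+1}$ with any $L\ge1$.

The process enters only through two hard coefficients. $C(m)$ is the two-loop
$\overline{\rm MS}$ coefficient of $\cal J$, with the same continuation to $d$
dimensions as in $\theta_{LS}$ and $\theta_T$. $C_{p^2}$ is the tree-level relative
coefficient of the current with an extra factor ${\bf p}^2/m^2$. Two-loop coefficients
have been calculated for $\chi_{Q0,2}\to\gamma\gamma$ and $\eta_{Q2}\to\gamma\gamma$
\cite{hard}. Currents with an explicit field strength do not contribute at this order,
since their soft part is scaleless and their ultrasoft part is of higher order in $v$.

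\section{Open Challenges}

\subsection{$S$ Waves and Mixed Waves}

For $L=0$, Eq.~(\ref{Gamma}) needs the contact potential at next-to-leading
logarithmic order, and the part missing in \cite{AMP} is not supplied here. The
amplitudes of the $^3D_1$, $^3F_2$, \dots\ states receive contributions from the lower
wave already at leading order. {\it Their resummation requires the off-diagonal
anomalous dimensions.}

\subsection{Tests and Applications}

The comparisons of Sec.~5 test the three-loop ingredients of (\ref{Gamma}). The
higher-order logarithms rest on pNRQCD factorization and on the published running
quoted in Sec.~6.1, and we know of no independent calculation of them. We have not
carried out a numerical study. For the physical $\chi_b$ and $\chi_c$ states the
condition $mv^2\gg\Lambda_{\rm QCD}$ is doubtful. This does not affect (\ref{Z}), but
{\it a comparison of (\ref{amp}) with data requires control of the nonperturbative
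corrections.}

\end{document}
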